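\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{\sc Theorem}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Definition}[Theorem]{\sc Definition}
\newtheorem{Example}[Theorem]{\sc Example}
\newtheorem{Remark}[Theorem]{\sc Remark}
\newenvironment{proof}{\noindent{\em Proof:} }{\hfill$\Box$\par\bigskip}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\large\bf On the Shale Map and the Product Systems of Sum Systems}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bhat and Srinivasan build product systems from sum systems by proving that
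the normalised Shale unitaries exist and compose without a multiplier. We
give a short proof of this theorem, inside Fock space and with bounded
operators only. Existence comes down to the fact that an entire function
with entire conjugate is constant, and the composition law to the
intermediate value theorem. A continuity statement attached to the theorem
in their preprint is false; we give a counterexample and the exact
replacement.

We then derive their applications: the construction of the product system,
its invariants, the type $III$ criterion and the absence of type $II$. The
last two are obtained with no divisibility hypothesis.
\end{abstract}

\section{Introduction}

Arveson \cite{Arv} reduced the study of $E_0$-semigroups up to cocycle
conjugacy to the study of product systems of Hilbert spaces. The first
example without units is due to Powers \cite{Pow}. Tsirelson
\cite{Ts1,Ts2} found a continuum of them by exponentiating direct sums
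which are orthogonal only up to Hilbert--Schmidt errors. Bhat and
Srinivasan \cite{BS} carried out this exponentiation on symmetric Fock
spaces. Their main theorem \cite[Theorem 10]{BS} extends the theorem of
Shale \cite{Sh}. It attaches a unitary $\Gamma(A)$ to each invertible
operator $A$ between real Hilbert spaces with $1-A^*A$ Hilbert--Schmidt,
and asserts that $\Gamma(BA)=\Gamma(B)\Gamma(A)$, which answers a question
of Parthasarathy \cite{Par}. (We quote \cite{BS} from the arXiv version.)

We know of three routes to this theorem. The one in \cite{BS} goes through
the Schr\"odinger model and an infinite tensor product of dilations, and
gets the composition law by approximation from a finite dimensional result
of \cite{Par}. In the probabilistic route \cite{Seg,Sh,Ts1} the composition
law is the chain rule for densities. But one first has to identify Fock
space with a Gaussian $L^2$ space, find the Weyl operators there by the
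Cameron--Martin formula, and prove that the Gaussian measures involved are
equivalent. The third route uses an explicit Gaussian kernel
\cite{Ber,Der,Rob}. There unitarity is checked with unbounded creation and
annihilation operators or with Gaussian integrals, and the multiplier is
computed from a determinant formula for the inner product of two different
Gaussian vectors (see \cite{NV}).

Our proof, in Section \ref{construction}, is closest to the third route,
and in particular to Robinson \cite{Rob}. The Gaussian vector and the
kernel are classical, and we derive them in a few lines. Our contribution
is to replace the two substantial steps by the following observations.
\begin{itemize}
\item The Gaussian vector is a vacuum for the transformed Weyl operators,
because the function which compares it with a vacuum is both holomorphic
and antiholomorphic.
\item The multiplier need not be computed. The vacuum expectation which
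decides it is real and cannot vanish, so it stays positive along a line
segment.
\end{itemize}
No second model of Fock space, Gaussian measure, unbounded operator or
finite dimensional approximation is left in the argument. The only
summation is a binomial series.

Part (iii) of \cite[Theorem 10]{BS}, an auxiliary continuity statement,
cannot be proved, as it is false (Remark \ref{false}); it does not appear
in the restatements \cite{IS,Iz}. We prove the correct version. Since
\cite{BS} uses that statement for the measurability of the product system,
we also give a direct proof of measurability.

The remaining sections recover the other theorems of \cite{BS}. Section
\ref{invariants} treats the invariants, and there we only condense the
original argument. In Section \ref{units} a uniform boundedness argument
gives the type $III$ criterion, without Arveson's classification of type
$I$ systems and of their automorphisms. An averaging argument then removes
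the divisibility hypothesis from the dichotomy between types $I$ and $III$.

We close the introduction with the basic definitions. Measurable means
Borel. A {\em measurable field} is a family of Hilbert spaces with a
countable set of {\em fundamental} sections, total in each fibre and having
measurable inner products. A section, or a field of bounded operators, is
measurable if its coefficients against the fundamental sections are.

\begin{Definition}
A product system is a measurable field $(H_t)_{t>0}$ of complex Hilbert
spaces with unitaries $U_{s,t}:H_s\otimes H_t\to H_{s+t}$, measurable in
$(s,t)$, such that
$U_{r,s+t}(1\otimes U_{s,t})=U_{r+s,t}(U_{r,s}\otimes1)$.
\end{Definition}

\begin{Definition}
A unit is a non-zero measurable section with
$U_{s,t}(u_s\otimes u_t)=u_{s+t}$; then every $u_t$ is non-zero. The system
is of type $III$ if it has no unit, of type $I$ if the products of units
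over partitions of $(0,t)$ are total in $H_t$ for each $t$, and of type
$II$ otherwise.
\end{Definition}

\section{The construction}\label{construction}

Let $G$ be a real Hilbert space and $G^\C$ its complexification, to which
operators on $G$ are extended linearly. Inner products are linear in the
first variable, and $(z,w)=\ip z{\bar w}$ is the associated bilinear form.
The symmetric Fock space $\Gamma_s(G^\C)$ contains the total family of
exponential vectors, with $\ip{e(u)}{e(v)}=e^{\ip uv}$, and the vacuum
$\Phi=e(0)$. The Weyl unitaries are defined by
\begin{equation}\label{weyl}
W(w)e(u)=\exp\bigl(-\tfrac12\|w\|^2-\ip uw\bigr)\,e(u+w).
\end{equation}
They satisfy $W(v)W(w)=e^{i\,{\rm Im}\ip vw}W(v+w)$, depend strongly
continuously on $w$, and act irreducibly \cite[Sections 19, 20]{Par}. We
identify the Fock space of a direct sum with the tensor product by
$e(u\oplus v)=e(u)\otimes e(v)$.

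A vector $\xi$ is determined by the function $\xi(z)=\ip\xi{e(\bar z)}$. In
this notation (\ref{weyl}) reads
\begin{equation}\label{shift}
(W(w)\xi)(z)=\exp\bigl(-\tfrac12(w,\bar w)+(w,z)\bigr)\,\xi(z-\bar w).
\end{equation}

\begin{Lemma}\label{gauss}
Let $K$ be a symmetric Hilbert--Schmidt operator on $G$ with $\|K\|<1$.
There is a vector $\Psi_K$ with $\Psi_K(z)=\exp\frac12(Kz,z)$, and
$\|\Psi_K\|^2=\det(1-K^2)^{-1/2}$. The path $t\mapsto\Psi_{tK}$,
$0\le t\le1$, is continuous, and the inner product of any two such vectors
is real.
\end{Lemma}

\begin{proof}
Let $z_j$ be the coordinates in an orthonormal eigenbasis of $K$, with
eigenvalues $\kappa_j$. The functions $z^\alpha/\sqrt{\alpha!}$, for
finitely supported multi-indices $\alpha$, represent the usual orthonormal
basis of the Fock space. The squares of the coefficients of
$\exp\frac12\sum\kappa_jz_j^2$ in this basis add up to
\[
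\prod_j\sum_{n\ge0}\binom{2n}n\Bigl(\frac{\kappa_j}2\Bigr)^{2n}
=\prod_j(1-\kappa_j^2)^{-1/2}<\infty .
\]
Replacing $K$ by $tK$ multiplies the coefficients of degree $2n$ by $t^n$,
which gives continuity. Every $\Psi_K$ is fixed by the antiunitary
$e(z)\mapsto e(\bar z)$, so the inner products are real.
\end{proof}

Let $\cS(G_1,G_2)$ be the set of bounded invertible $A:G_1\to G_2$ for which
$1-A^*A$, or equivalently $1-(A^*A)^{1/2}$, is Hilbert--Schmidt. The
condition says that $A^*-A^{-1}$ is Hilbert--Schmidt, so it is preserved by
products, inverses, adjoints and finite direct sums. The real linear
bijection
\[
S_A(x+iy)=Ax+i(A^*)^{-1}y\qquad(x,y\in G_1)
\]
preserves ${\rm Im}\ip\cdot\cdot$, and $S_{BA}=S_BS_A$. Put
\[
K_A=(AA^*-1)(AA^*+1)^{-1},\qquad c(A)=\det(1-K_A^2)^{1/4}.
\]
Lemma \ref{gauss} applies to $K_A$. Conversely, every $K$ as in that lemma
is of the form $K_A$: take $A=((1+K)(1-K)^{-1})^{1/2}\in\cS(G,G)$.

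\begin{Theorem}\label{shale}
(i) For $A\in\cS(G_1,G_2)$ there is exactly one unitary
$\Gamma(A):\Gamma_s(G_1^\C)\to\Gamma_s(G_2^\C)$ with
\begin{equation}\label{impl}
\Gamma(A)W(u)\Gamma(A)^*=W(S_Au)\qquad(u\in G_1^\C)
\end{equation}
and $\ip{\Gamma(A)\Phi}\Phi>0$. This vacuum expectation equals $c(A)$.

\medskip\noindent
(ii) If also $B\in\cS(G_2,G_3)$, then $\Gamma(A^{-1})=\Gamma(A)^*$ and
$\Gamma(BA)=\Gamma(B)\Gamma(A)$.

\medskip\noindent
(iii) Let $T_n,T\in\cS(G,G)$, with $T_n\to T$ and
$(T_n^*)^{-1}\to(T^*)^{-1}$ strongly. Then
$\Gamma(T_n)-\frac{c(T_n)}{c(T)}\Gamma(T)\to0$ weakly. Thus
$\Gamma(T_n)\to\Gamma(T)$ weakly if and only if $c(T_n)\to c(T)$.
\end{Theorem}

\begin{proof}
(i) Write $K=K_A$, $\Psi=\Psi_K$ and
\[
R=2\bigl(A+(A^*)^{-1}\bigr)^{-1}=2A^*(AA^*+1)^{-1},\qquad M=RA-1 .
\]
For $u=x+iy$ and $w=S_Au$ we have
\begin{align*}
w-K\bar w&=(1-K)Ax+i(1+K)(A^*)^{-1}y=R^*u,\\
R\bar w&=(1+M)x-i(1-M)y=\bar u+Mu .
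\end{align*}
By (\ref{shift}),
$(W(w)\Psi)(z)=\exp\bigl(\frac12(Kz,z)+(w-K\bar w,\,z-\frac12\bar w)\bigr)$.
So the vector $\xi_u=e^{\|u\|^2/2}\,W(S_Au)\Psi$ is given by
\begin{equation}\label{kernel}
\xi_u(z)=\exp\bigl(\tfrac12(Kz,z)+(u,Rz)-\tfrac12(u,Mu)\bigr).
\end{equation}

Fix $u$. The map $\C\ni\zeta\mapsto\xi_{\zeta u}$ is locally bounded, and by
(\ref{kernel}) its inner products with exponential vectors are entire. As
these vectors are total, $f(\zeta)=\ip{\xi_{\zeta u}}\Psi$ is entire. But
$W(w)^*=W(-w)$ gives $\overline{f(\zeta)}=f(-\zeta)$, so $\bar f$ is entire
too, and $f$ is constant. The equality $f(1)=f(0)$ says that the unit
vector $\Omega=c(A)\Psi$ satisfies
\[
\ip{W(S_Au)\Omega}\Omega=e^{-\|u\|^2/2}=\ip{W(u)\Phi}\Phi .
\]
Since $W$ and $W\circ S_A$ obey the same multiplication rule,
$W(u)\Phi\mapsto W(S_Au)\Omega$ extends to an isometry $\Gamma(A)$ which
intertwines them. Its range is invariant under all Weyl operators, so it is
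unitary. Also $\ip{\Gamma(A)\Phi}\Phi=c(A)\Psi(0)=c(A)>0$.

By irreducibility, any unitary which implements $S_A$ as in (\ref{impl}) is
a multiple of $\Gamma(A)$. This proves uniqueness. It also shows that
{\em such a unitary never has vacuum expectation zero}.

\medskip
(ii) The first identity follows from uniqueness. The unitary
$\Gamma(B)\Gamma(A)$ implements $S_{BA}$, so we need only show that its
vacuum expectation is positive. This expectation is $c(A)g(1)$, where
\[
g(t)=\ip{\Gamma(B)\Psi_{tK}}\Phi=\ip{\Psi_{tK}}{\Gamma(B^{-1})\Phi},
\qquad 0\le t\le1 .
\]
Now $\Gamma(B^{-1})\Phi$ is a positive multiple of $\Psi_{K_{B^{-1}}}$, so
$g$ is real and continuous by Lemma \ref{gauss}. Choose
$A_t\in\cS(G_2,G_2)$ with $K_{A_t}=tK$. Then $c(A_t)g(t)$ is the vacuum
expectation of $\Gamma(B)\Gamma(A_t)$, which implements $S_{BA_t}$. Hence
$g$ has no zero. As $g(0)=c(B)>0$, we get $g(1)>0$.

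\medskip
(iii) Let $R_n,K_n,M_n$ and $R,K,M$ be the operators attached to $T_n$ and
$T$. We have $R_n^*R_n=1-K_n^2\le1$, so
$R_n-R=R_n(R^{-1}-R_n^{-1})R\to0$ strongly. Hence $K_n=T_nR_n-1\to K$ and
$M_n=R_nT_n-1\to M$ strongly, and the kernels (\ref{kernel}) converge
pointwise. By construction
\begin{equation}\label{matrix}
\ip{\Gamma(A)e(u)}{e(\bar z)}=c(A)\,\xi_u(z).
\end{equation}
Since $c(T_n)\le1$, the sequence
$\Gamma(T_n)-\frac{c(T_n)}{c(T)}\Gamma(T)$ is bounded and tends to $0$
between exponential vectors. So it tends to $0$ weakly.
\end{proof}

\begin{Remark}\label{false}
In \cite[Theorem 10(iii)]{BS} weak convergence is claimed with no condition
on $c(T_n)$. Let $p_n$ be the projection onto the $n$th vector of an
orthonormal sequence, and $T_n=1+p_n$. Both $T_n$ and
$(T_n^*)^{-1}=1-\frac12p_n$ tend strongly to $1$. But
$\ip{\Gamma(T_n)\Phi}\Phi=2/\sqrt5$ for all $n$, whereas $\Gamma(1)=1$.
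\end{Remark}

We now apply the theorem to sum systems, in the sense of
\cite[Definition 13]{BS}.

\begin{Definition}\label{sum}
A sum system is a measurable field $(G_t)_{t>0}$ of real Hilbert spaces
with operators $B_{s,t}\in\cS(G_s\oplus G_t,G_{s+t})$ such that
$B_{r,s+t}(1\oplus B_{s,t})=B_{r+s,t}(B_{r,s}\oplus1)$ and
$t\mapsto B_{t,1-t}$ is measurable on $(0,1)$.
\end{Definition}

The two parameter systems $(G_{(a,b)},S_t)$ of \cite{BS} are the special
case $G_t=G_{(0,t)}$, $B_{s,t}(x\oplus y)=x+S_sy$. For a partition $\pi$ of
$(0,t)$ into consecutive cells of lengths $t_j$, associativity gives a well
defined iterated map $B_\pi\in\cS(\bigoplus_jG_{t_j},G_t)$. We call the
entries of $B_\pi^{-1}x$ the {\em components} of $x$ on the cells.

\begin{Theorem}\label{product}
For every sum system, $H_t=\Gamma_s(G_t^\C)$ and $U_{s,t}=\Gamma(B_{s,t})$
form a product system.
\end{Theorem}

\begin{proof}
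Uniqueness gives $\Gamma(1)=1$ and
$\Gamma(A\oplus A')=\Gamma(A)\otimes\Gamma(A')$. So associativity follows
from Theorem \ref{shale}(ii), and the iterated product over $\pi$ is
$\Gamma(B_\pi)$.

Sums, products, adjoints and Hilbert--Schmidt norms of measurable operator
fields are measurable, as one sees in a measurable field of orthonormal
bases \cite[Part II]{Dix}. So are inverses, because $(A^*A)^{-1}$ is a
uniform limit of polynomials in $A^*A$ on the set where $1/n\le A^*A\le n$.
So is $c(A)$, because $\log c(A)=-\frac14\sum_{m\ge1}\tr(K_A^{2m})/m$. As
fundamental sections of the Fock spaces take the exponentials of the finite
$(\Q+i\Q)$-combinations of fundamental sections. Then (\ref{kernel}) and
(\ref{matrix}) show that $\Gamma$ takes measurable fields to measurable
fields. It remains to make $B_{s,t}$ measurable in $(s,t)$.

For $t<1$ put $l_tx=B_{t,1-t}(x\oplus0)$ and $r_tx=B_{1-t,t}(0\oplus x)$,
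and put $l_1=r_1=1$. These are measurable fields of operators $G_t\to G_1$,
each bounded below. They have measurable left inverses
$l_t^+=(l_t^*l_t)^{-1}l_t^*$ and $r_t^+=(r_t^*r_t)^{-1}r_t^*$. By
associativity,
\[
B_{s,t}(x\oplus y)=l_{s+t}^+l_sx+r_{s+t}^+r_ty\qquad(s+t\le1),
\]
and this is measurable in $(s,t)$.

For $t>1$ Definition \ref{sum} does not tie the sections to $B$. We choose
them afresh, by transport along the iterated map of the partition of
$(0,t)$ at the integers. In these coordinates $B_{s,t}$ becomes
$B_\pi^{-1}B_{\pi'}$, where $\pi$ cuts $(0,s+t)$ at the integers, and $\pi'$
cuts it at the integers below $s$ and at $s,s+1,\dots$. With $\rho$ their
common refinement,
\[
B_\pi^{-1}B_{\pi'}=(B_\pi^{-1}B_\rho)(B_{\pi'}^{-1}B_\rho)^{-1}.
\]
Each bracket is a direct sum of identities and of operators $B_{a,b}$ with
$a+b\le1$. On each of the countably many Borel sets where the number and
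order of the cuts is fixed, $a$ and $b$ are affine functions of $(s,t)$.
Hence $B_{s,t}$ is measurable.
\end{proof}

From now on we use this measurable structure.

\section{Invariants}\label{invariants}

An {\em elementary set} $E\subset(0,t)$ is a finite union of intervals,
with endpoints ignored. Choose a partition $\pi$ such that $E$ is a union
of cells, and let $Q_E$ be the idempotent on $G_t$ which replaces the
components outside $E$ by $0$. It does not depend on $\pi$, and
$Q_EQ_F=Q_{E\cap F}$, $Q_E+Q_{E^c}=1$. Put $G_E=\Ran Q_E$.

Let $t=1$. The operators on the tensor factors belonging to $E$, carried to
$H_1$ by $\Gamma(B_\pi)$, form a von Neumann algebra $\cA_E$. By
(\ref{impl}) it is generated by the $W(z)$ with $z$ in the real subspace
\[
L_E=\Ran Q_E+i\Ran Q_E^*=G_E+iG_{E^c}^\perp .
\]

\begin{Definition}
For von Neumann algebras $\cA_n$, let $\liminf\cA_n$ be the von Neumann
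algebra generated by the weak limits of subsequences of sequences
$a_n\in\cA_n$. For closed subspaces $V_n$, let $\liminf V_n$ be the set of
norm limits of sequences $x_n\in V_n$, and $\limsup V_n$ the closed span of
the weak limits of subsequences of such sequences.
\end{Definition}

Let $P_n$ be the orthogonal projection onto $V_n$. Clearly $\liminf V_n$ is
the whole space exactly when $P_n\to1$ strongly. Also $\limsup V_n=\{0\}$
exactly when $P_n\to0$ strongly. Indeed, a weak limit $x$ of
$x_k\in V_{n_k}$ satisfies $\|x\|^2=\lim\ip{x_k}{P_{n_k}x}$. Conversely, if
$\|P_nx\|^2=\ip{P_nx}x$ does not tend to $0$, then $(P_nx)$ has a
subsequence with a non-zero weak limit.

Condition (i) below depends only on the product system, so (ii) is an
invariant of it. The invariant is Tsirelson's \cite{Ts1}; the statement and
the method are those of \cite[Theorem 30]{BS}.

\begin{Theorem}
For elementary sets $F_n\subset(0,1)$ the following are equivalent.

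\medskip\noindent
(i) $\liminf\cA_{F_n}=\C$.

\medskip\noindent
(ii) $\liminf G_{F_n^c}=G_1$ and $\limsup G_{F_n}=\{0\}$.
\end{Theorem}

\begin{proof}
Condition (ii) says that the projections $P_n$ onto $L_{F_n}$, orthogonal
for ${\rm Re}\ip\cdot\cdot$, tend strongly to $0$. If this holds, then for
each $z$ the unitaries $W(i(1-P_n)z)$ commute with $\cA_{F_n}$, and they
and their adjoints converge strongly to $W(iz)$ and $W(iz)^*$. So
$\liminf\cA_{F_n}$ commutes with every Weyl operator, and equals $\C$.

If it fails, there are $z_k\in L_{F_{n_k}}$ with weak limit $z\ne0$ and with
convergent norms. By (\ref{weyl}), $W(z_k)$ tends weakly to a positive
multiple of $W(z)$, which is not a scalar.
\end{proof}

\section{Units in the product system}\label{units}

The next theorem contains the type $III$ criterion
\cite[Theorem 40]{BS}, which assumes in addition that the sum system is
divisible and has isometric shifts. The idea of using the independence
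supplied by a product vector is Tsirelson's \cite[Section 10]{Ts2}.

\begin{Theorem}\label{criterion}
Suppose that the product system of a sum system has a unit. Then
$C=\sup_E\|Q_E\|$, taken over the elementary sets $E\subset(0,1)$, is
finite. Moreover, $\liminf G_{E_n}=G_1$ implies
$\limsup G_{E_n^c}=\{0\}$.
\end{Theorem}

\begin{proof}
Normalise the unit so that $\|u_t\|=1$, and put
$\varphi(x)=|\ip{W(x)u_1}{u_1}|$ for $x\in G_1$. If $x$ has components $x_j$
on the cells of a partition, then (\ref{impl}) gives
$\varphi(x)=\prod_j|\ip{W(x_j)u_{t_j}}{u_{t_j}}|$. Each factor is at most
$1$, and passing to $Q_Ex$ replaces some of them by $1$. So
\[
\varphi(Q_Ex)\ge\varphi(x).
\]
By continuity, $\varphi\ge\frac12$ on some ball $\|x\|\le\delta$. By
(\ref{weyl}), $W(x)\to0$ weakly as $\|x\|\to\infty$, so $\varphi<\frac12$
outside some ball $\|x\|\le r$. Hence $\|Q_E\|\le r/\delta$ for all $E$.

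Now let $\liminf G_{E_n}=G_1$ and $Q_n=Q_{E_n^c}$. For every $x$ we have
$\|Q_nx\|\le C\,{\rm dist}(x,G_{E_n})\to0$. Let $x$ be the weak limit of
vectors $x_n\in\Ran Q_n$ along a subsequence, and let $\varepsilon>0$.
After thinning and renumbering the subsequence,
$\sum_n\|Q_nx\|\le\varepsilon$. Put $D_n=Q_{E_1\cap\dots\cap E_n}$ and
$D_0=1$. Then $1-D_n=\sum_{k=1}^nD_{k-1}Q_k$, so
$\|x-D_nx\|\le C\varepsilon$. On the other hand the $D_n$ are uniformly
bounded, $D_nx_k=0$ for $n\ge k$, and $x$ is in the closed span of the
$x_k$. So $D_nx\to0$. Thus $\|x\|\le C\varepsilon$ for every
$\varepsilon$, and $x=0$.
\end{proof}

\begin{Example}
In Tsirelson's sum systems \cite{Ts1}, $G_t$ is the completion of
$L^2(0,t)$ for the inner product $\iint f(r)g(s)b(r-s)\,dr\,ds$, where $b$
is a suitable positive integrable function. Suppose there were a unit. Cut
$(0,1)$ into $n$ equal cells $I_j$, and let $x=1_{(0,1)}\ne0$. Each operator
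$D=\sum\pm Q_{I_j}$ has square $1$ and norm at most $2C$, so
$\|x\|^2\le4C^2\|Dx\|^2$. Averaging over the signs gives
\[
\|x\|^2\le4C^2\sum_j\|1_{I_j}\|^2\le4C^2\int_{-1/n}^{1/n}b(s)\,ds\to0 .
\]
So these product systems are of type $III$.
\end{Example}

We turn to the dichotomy. The operators $(B_{s,t}^*)^{-1}$ define a second
sum system on the same measurable field, with idempotents $Q_E^*$. We call
it the dual system.

\begin{Definition}
A real additive unit is a measurable section with
$B_{s,t}(x_s\oplus x_t)=x_{s+t}$. An imaginary additive unit $(y_t)$ is a
real additive unit of the dual system. The sum system is divisible if, for
each $t$, the vectors $Q_Ix_t$ are total in $G_t$ and so are the vectors
$Q_I^*y_t$. Here $I$ runs over the subintervals of $(0,t)$, and $x$, $y$
over the real and the imaginary additive units.
\end{Definition}

Izumi \cite{Iz} proved the following for a somewhat narrower class of sum
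systems, by analysing the domains of two semigroup generators. We average
over rotations instead. The rotation group is taken from \cite{Lie,BS}. We
use the theorem that a strongly measurable semigroup of bounded operators
is strongly continuous on $(0,\infty)$ \cite[Theorem 10.2.3]{HP}.

\begin{Proposition}\label{divisible}
Every sum system is divisible.
\end{Proposition}

\begin{proof}
By duality and rescaling of time, it suffices to treat real additive units
and $t=1$. Regard $(0,1)$ as a circle, and let $T_a$ rotate the components
of a vector through $a$. Thus
$T_aB_{1-a,a}(x\oplus y)=B_{a,1-a}(y\oplus x)$ for $0<a<1$. By
associativity $(T_a)$ is a group of period $1$, and $T_aQ_E=Q_{E+a}T_a$. It
is measurable, hence strongly continuous, and so $m=\sup\|T_a\|<\infty$.

Suppose that $X\in G_1$ is fixed by all $T_a$. Its component on an interval
depends only on the length $t$ of the interval; call it $x_t$. Then
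$x_t=B_\pi(\bigoplus x_{t_j})$ for partitions of $(0,t)$ with $t\le1$. For
$t>1$ define $x_t$ by this formula, using cells of length at most $1$;
common refinement shows that the choice of cells does not matter. We get a
real additive unit with $x_1=X$. So it is enough to show that the closed
span $V$ of all such $Q_IX$ contains any given $x\in G_1$.

Let $T'$ be the rotation group of $G_2$. For $0\le a\le1$ the component of
$T_a'B_{1,1}(x\oplus0)$ on $(0,1)$ is $T_aQ_{(0,1-a)}x$. Hence
$s\mapsto Q_{(0,s)}x$ is continuous on $[0,1]$. So the supremum $\omega(h)$
of $\|Q_Ix\|$, over intervals of length at most $h$, tends to $0$ with $h$.

Let $h=1/n<\varepsilon<\frac12$, and for $0\le j<n$ consider the arcs
$I_j=(jh,jh+h)$ and $J_j=(jh,jh+\varepsilon)$. Since $\int_0^1T_a\,da$ maps
into the fixed vectors, $V$ contains
\[
v_n=\sum_jQ_{J_j}\int_0^1T_aQ_{I_j}x\,da
=\int_0^1T_a\sum_jQ_{(J_j-a)\cap I_j}\,x\,da .
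\]
The last sum equals $x$ for $0\le a\le\varepsilon-h$, and $0$ for
$\varepsilon\le a\le1-h$. The other values of $a$ form a set of measure
$2h$, on which the sum has norm at most $n\omega(h)$. Therefore
$\|v_n-\int_0^{\varepsilon-h}T_ax\,da\|\le2m\,\omega(h)$. Letting
$n\to\infty$ gives $\int_0^\varepsilon T_ax\,da\in V$. Dividing by
$\varepsilon$ and letting $\varepsilon\to0$ gives $x\in V$.
\end{proof}

The argument of \cite[Theorem 39]{BS} now applies to all sum systems.

\begin{Theorem}
The product system of a sum system is of type $I$ or of type $III$.
\end{Theorem}

\begin{proof}
Let $u$ be a unit. If $x$ is a real and $y$ an imaginary additive unit,
then $W(x_t+iy_t)u_t$ is a unit: it is multiplicative by (\ref{impl}) and
measurable by (\ref{weyl}). The product of such units over a partition of
$(0,t)$ with cells $I_j$ is $W(z)u_t$, where
\[
z=\sum_j\bigl(Q_{I_j}x_t^j+iQ_{I_j}^*y_t^j\bigr).
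\]
Common refinement shows that these $z$ form a real subspace of $G_t^\C$. It
is dense by Proposition \ref{divisible}. Since $W$ is strongly continuous
and irreducible, the vectors $W(z)u_t$ are total in $H_t$.
\end{proof}

\end{document}
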